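\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\title{\bfseries The $A_\alpha$-Spectral Tur\'an Problem for Cycles:\\ Every Order and Every $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho_\alpha(G)$ be the largest eigenvalue of $\alpha D(G)+(1-\alpha)A(G)$. Kuang, Liu, Sun, Wang and Zeng showed that $S^+_{n,k}$ is the only $n$-vertex $C_{2k+2}$-free graph maximizing $\rho_\alpha$, provided that $\alpha\le1-\varepsilon$, $k\ge k_\varepsilon$ and $n\ge C_\varepsilon k$. We solve the problem with none of these restrictions, and for cycles of both parities. For all $n\ge\ell\ge5$ and $0\le\alpha<1$, every $C_\ell$-free graph of order $n$ with maximum $\rho_\alpha$ is one of two explicit graphs if $\ell$ is even, and one of three if $\ell$ is odd.

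For $k\ge4$ we deduce that $S^+_{n,k}$ is the unique extremal graph when $n\ge(3-\alpha)(k+1)$, and is not extremal when $n\le(3-\alpha)(k+1)-1$. In particular, the exact threshold in Nikiforov's spectral even-cycle conjecture is $3k+3$ for $k\ge4$. It is $11$ for $k=2$ and $14$ for $k=3$.
\end{abstract}

\section{Introduction}

A spectral Tur\'an problem asks how large an eigenvalue of an $n$-vertex graph can be when a given subgraph is forbidden. Nikiforov~\cite{N17} proposed studying such problems for the matrices
\[
A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G),\qquad 0\le\alpha\le1,
\]
built from the degree matrix and the adjacency matrix. The largest eigenvalue $\rho_\alpha(G)$ is the usual spectral radius at $\alpha=0$, and half the signless Laplacian spectral radius at $\alpha=1/2$. At $\alpha=1$ it is just the maximum degree, so we always take $\alpha<1$. We call a $C_\ell$-free graph \emph{extremal} if it maximizes $\rho_\alpha$ among the $C_\ell$-free graphs of its order.

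Write $S_{n,k}=K_k\vee\overline K_{n-k}$, and let $S^+_{n,k}$ be this graph with one further edge. Nikiforov~\cite{N10} conjectured that $S^+_{n,k}$ is the unique extremal $C_{2k+2}$-free graph for $\alpha=0$, $k\ge2$ and large $n$. Zhai and Lin~\cite{ZL} confirmed the case $k=2$, and Cioab\u a, Desai and Tait~\cite{CDT} proved the conjecture. Analogues for large $n$ are due to Nikiforov and Yuan~\cite{NY} for $\alpha=1/2$, and to Li and Yu~\cite{LY} for $0<\alpha<1$. Odd cycles were treated by Nikiforov~\cite{N08} for $\alpha=0$ and by Yuan~\cite{Y} for $\alpha=1/2$. Recently Ning and Zhai~\cite{NZ} showed that $\rho_0(G)>\sqrt{\lfloor n^2/4\rfloor}$ forces all cycle lengths up to $(\frac{3-\sqrt5}2-o(1))n$.

Li and Ning~\cite{LN} asked how large $n$ must be in the even-cycle conjecture. For $0<\varepsilon\le1$, let $N_\varepsilon(k)$ be the least $N$ such that $S^+_{n,k}$ is the unique extremal $C_{2k+2}$-free graph whenever $n\ge N$ and $0\le\alpha\le1-\varepsilon$. The main theorem of Kuang, Liu, Sun, Wang and Zeng~\cite{KLSWZ} is that $N_\varepsilon(k)\le C_\varepsilon k$ for $k\ge k_\varepsilon$, with unspecified constants $C_\varepsilon$ and $k_\varepsilon$. This leaves open small $k$, values of $\alpha$ close to $1$, the location of the threshold, and the answer below it. All of these belong to the following problem.

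\begin{problem}\label{prob}
Find the extremal $C_\ell$-free graphs of order $n$, for all $n\ge\ell$ and all $0\le\alpha<1$.
\end{problem}

We solve it for every $\ell\ge5$. If $n-1=q(\ell-2)+r$ with $0\le r<\ell-2$, put
\[
T_{n,\ell}=K_1\vee(qK_{\ell-2}\cup K_r).
\]
Each block of this graph has fewer than $\ell$ vertices, so it is $C_\ell$-free.

\begin{theorem}\label{thm:main}
Let $n\ge\ell\ge5$ and $0\le\alpha<1$, and let $G$ be an extremal $C_\ell$-free graph of order $n$.
\begin{enumerate}
\item[(i)] If $\ell=2k+2$, then $G\cong S^+_{n,k}$ or $G\cong T_{n,\ell}$.
\item[(ii)] If $\ell=2k+1$, then $G\cong S_{n,k}$, or $G\cong T_{n,\ell}$, or $\alpha<1/2$ and $G\cong K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.
\end{enumerate}
\end{theorem}

The listed graphs are all $C_\ell$-free, so the extremal graphs are exactly those on the list with the largest $\rho_\alpha$. For even cycles the comparison gives the following.

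\begin{theorem}\label{thm:threshold}
Let $k\ge4$, $0\le\alpha<1$ and $n\ge2k+2$. The unique extremal $C_{2k+2}$-free graph of order $n$ is
\[
T_{n,2k+2}\ \text{ if } n\le(3-\alpha)(k+1)-1,\qquad
S^+_{n,k}\ \text{ if } n\ge(3-\alpha)(k+1).
\]
Moreover, for every $0<\varepsilon\le1$ we have $N_\varepsilon(2)=11$, $N_\varepsilon(3)=14$, and $N_\varepsilon(k)=3k+3$ for all $k\ge4$.
\end{theorem}

At most one integer $n$ lies between the two ranges, and Theorem~\ref{thm:main} covers it as well.

Results for every order were known when a path, or all long cycles at once, are forbidden. Ai, Lei, Ning and Shi~\cite{ALNS} obtained such results by combining Kelmans operations with Kopylov's method, and the $A_\alpha$ problem for paths is solved in~\cite{F}. When only one length is forbidden, longer cycles may be present, and a Kelmans operation can shorten one of them to the forbidden length.

Our proof roots $G$ at a vertex $z$ with largest Perron entry and rewrites the eigenvalue equations as a lower bound on a potential $\phi$. Deleting vertices of small degree cannot decrease $\phi$, and it leaves a family of dense cores. This step, including the parity argument that bounds the size of a core, is adapted from the rooted Erd\H os--Gallai lemma in~\cite[Lemma~2.12]{KLSWZ}. For blocks without long cycles we follow the approach of~\cite{ALNS}. The main new step concerns a block that has both a core and a cycle longer than $\ell$. We show that the core has a long ear. The vertices of this ear have so few neighbors in $N(z)$ that they cancel everything the core contributes to $\phi$.

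Section~2 collects the tools, and Section~3 proves Theorem~\ref{thm:main}. Section~4 derives Theorem~\ref{thm:threshold} and a result on consecutive cycle lengths.

\section{Preliminaries}

Graphs are finite and simple. The order of a path is its number of vertices, and $d_X(v)$ is the number of neighbors of $v$ in $X$. For a vector $x$ we write $x(X)=\sum_{v\in X}x_v$. Throughout, $n\ge\ell\ge5$ and
\[
\beta=1-\alpha>0,\qquad k=\lfloor(\ell-1)/2\rfloor\ge2,\qquad \kappa=k-1.
\]
Put $T=T_{n,\ell}$. Let $S^*=S_{n,k}$ if $\ell$ is odd, and $S^*=S^+_{n,k}$ if $\ell$ is even.

\subsection{The comparison graphs}

A connected graph $G$ has a positive Perron vector $x$, which satisfies
\begin{equation}\label{eq:eig}
\rho_\alpha(G)x_u=\sum_{v\sim u}(\alpha x_u+\beta x_v)\qquad(u\in V(G)).
\end{equation}
We use the following standard facts about connected graphs (see~\cite{N17}). Every proper subgraph of $G$ has smaller $\rho_\alpha$. We have $\rho_\alpha(G)\ge\rho_0(G)$ and $\rho_\alpha(G)\ge\alpha\Delta(G)$. If $y$ is positive, $A_\alpha(G)y\ge ty$ and $A_\alpha(G)y\ne ty$, then $\rho_\alpha(G)>t$.

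Define
\[
g(t)=\frac{(t-k)(t+\beta-\alpha(n-1))}{\beta}-k(n-1-k),\qquad
\theta(t)=\begin{cases}\dfrac{2\beta k}{t-\alpha k-1},&\ell\text{ even},\\[2mm]0,&\ell\text{ odd}.\end{cases}
\]
On the interval $I=[\max\{k+1,\alpha(n-1)\},\infty)$, the function $g$ is strictly increasing and $\theta$ is nonincreasing. This interval contains $\rho_\alpha(S^*)$ and $\rho_\alpha(T)$.

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item[(i)] Let $G$ have order $n$ and a vertex $z$ of degree $n-1$, and let $x$ be its Perron vector with $x_z=1$. Then
\[
g(\rho_\alpha(G))=k\kappa+\sum_{u\ne z}\bigl((d(u)-k)x_u-\kappa\bigr).
\]
\item[(ii)] For $t\in I$, the numbers $g(t)-\theta(t)$ and $t-\rho_\alpha(S^*)$ have the same sign. Also $\rho_\alpha(S^*)>\alpha(n-1)+\beta\kappa$.
\item[(iii)] $\rho_\alpha(K_{c,n-c})$ is the larger root of $(t-\alpha c)(t-\alpha(n-c))=\beta^2c(n-c)$. If $\ell$ is odd and $K_{c,n-c}$ is extremal, then $\alpha<1/2$ and $|n-2c|\le1$.
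\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\rho=\rho_\alpha(G)$. Summing \eqref{eq:eig} gives $\sum_v(d(v)-k)x_v=(\rho-k)x(V(G))$. The equation at $z$ gives $\beta x(V(G))=\rho+\beta-\alpha(n-1)$. Together these prove the identity.

(ii) In $S^*$ the $k$ dominating vertices have entry $1$. All other vertices have degree $k$, except that for even $\ell$ two have degree $k+1$ and entry $\theta(\rho_\alpha(S^*))/2$. By (i), the increasing function $g-\theta$ vanishes at $\rho_\alpha(S^*)$. The last assertion follows from \eqref{eq:eig} at a dominating vertex.

(iii) The equation comes from the quotient matrix, and it can be written as $t^2-\alpha nt=(1-2\alpha)c(n-c)$. For $\alpha<1/2$ the larger root increases strictly with $c(n-c)$. For $\alpha\ge1/2$ it is at most $\rho_\alpha(K_{1,n-1})<\rho_\alpha(S^*)$.
\end{proof}

\subsection{Paths, cycles and ears}

Besides Dirac's theorem on Hamilton cycles, we use five classical results.

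\begin{lemma}[Voss--Zuluaga~\cite{VZ}]\label{lem:VZ}
A $2$-connected graph with minimum degree at least $d\ge3$ and at least $2d$ vertices has an even cycle of length at least $2d$. If it is not bipartite, it also has an odd cycle of length at least $2d-1$.
\end{lemma}

\begin{lemma}[Faudree--Schelp~\cite{FS}]\label{lem:FS}
In a graph of order $N$ and minimum degree at least $(N+1)/2$, any two vertices are joined by a path of order $h$ for every $5\le h\le N$.
\end{lemma}

\begin{lemma}[P\'osa~\cite{P}]\label{lem:Posa}
In a graph of order $N\ge3$ and minimum degree at least $(N+r)/2$, every linear forest with $r$ edges lies on a Hamilton cycle.
\end{lemma}

\begin{lemma}[Kopylov~\cite{K}]\label{lem:Kop}
If $P$ is a $u$--$w$ path in a $2$-connected graph, then the graph has a cycle of length at least $\min\{|V(P)|,\ d_{V(P)}(u)+d_{V(P)}(w)\}$.
\end{lemma}

\begin{lemma}[Ali--Staton~\cite{AS}]\label{lem:AS}
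Let $d\ge1$. A connected graph of order $m\ge2d+1$ with minimum degree at least $d$ and no path of order $2d+2$ is a subgraph of $S_{m,d}$ or has the form $K_1\vee tK_d$.
\end{lemma}

An \emph{ear} of a vertex set $Z$ is a path with two distinct ends in $Z$ and a nonempty interior disjoint from $Z$. Its \emph{size} is the number of interior vertices.

\begin{lemma}\label{lem:ear}
Let $B$ be a $2$-connected $C_\ell$-free graph. Let $Z$ be a set of $N\le\ell-1$ vertices with $\delta(B[Z])\ge k+1$, and put $s=\ell-N$. Call $Z$ \emph{exceptional} if $N=2k+1$, $k\ge3$, and every vertex of $Z$ is nonadjacent to at least two other vertices of $Z$.
\begin{enumerate}
\item[(i)] No ear of $Z$ has size in $[s,\ell-3]$, except that size $\ell-4$ may occur when $Z$ is exceptional.
\item[(ii)] If $B$ has a cycle longer than $\ell$, then $Z$ has an ear of size at least $s$.
\end{enumerate}
\end{lemma}

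\begin{proof}
(i) If an ear of size $i$ has ends $u,v$, then $B[Z]$ has no $u$--$v$ path of order $\ell-i$. Lemma~\ref{lem:FS} supplies the orders $5,\dots,N$. Let $A$ and $A'$ be the neighborhoods of $u$ and $v$ in $Z\setminus\{u,v\}$. Each contains at least $k$ of these at most $2k-1$ vertices, so they meet, which supplies order $3$.

Suppose that order $4$ is missing. Then no edge joins a vertex of $A$ to a vertex of $A'$, so every $a\in A$ satisfies
\[
k+1\le d_Z(a)\le N-|A'|\le k+1.
\]
Hence $N=2k+1$, $|A'|=k$ and $a\sim v$. Thus $A=A'$ is independent. The $k-1$ vertices of $Z\setminus(A\cup\{u,v\})$ miss both $u$ and $v$. Their degrees in $Z$ are at most $2k-2$, so $k\ge3$, and $Z$ is exceptional.

(ii) Since $N\ge k+2$, we have $s\le k$ and $2s+2\le\ell$. Let $C$ be a cycle longer than $\ell$. If $C$ meets $Z$ in at most one vertex, take two disjoint paths from $C$ to $Z$, one of them trivial if $C$ meets $Z$. With the longer arc of $C$ between them, they form an ear of size at least $k\ge s$.

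Otherwise $C$ consists of ears and of edges inside $Z$, and the sizes of these ears add up to at least $s$. Suppose that each size is less than $s$. Choose a minimal subfamily of total size $i\ge s$. Let it have $r\ge2$ members, the smallest of size $h$. Then $(r-1)h\le i-h\le s-1$. Since $h+r-1\le(r-1)h+1$, we get
\[
i+r\le2s.
\]
In particular, the chosen ears do not make up all of $C$. Replacing each of them by an edge between its ends therefore gives a linear forest $F$ on $Z$ with $r$ edges.

If $h=1$, then $i=s$. If $h\ge2$, then $h+2(r-1)\le(r-1)h+2$, so $i+2r\le2s+2\le\ell$. In both cases there is a set $Z'\subseteq Z$ of exactly $\ell-i$ vertices containing the ends of all chosen ears. It omits $i-s$ vertices of $Z$, so
\[
2\delta(B[Z'])\ge\ell-2(i-s)\ge|Z'|+r.
\]
By Lemma~\ref{lem:Posa}, the graph $B[Z']$ with the edges of $F$ added has a Hamilton cycle through these edges. Restoring the ears gives a $C_\ell$ in $B$, a contradiction.
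\end{proof}

\subsection{Switching}

An edge $uv$ contributes $\alpha(x_u^2+x_v^2)+2\beta x_ux_v$ to $x^TA_\alpha x$. For positive $x$ this increases with each of $x_u$ and $x_v$.

\begin{lemma}\label{lem:switch}
Let $G$ be connected with Perron vector $x$. Let $G'$ be a graph on $V(G)$ with $x^TA_\alpha(G')x\ge x^TA_\alpha(G)x$. If $N_G(u)\subsetneq N_{G'}(u)$ for some $u$, then $\rho_\alpha(G')>\rho_\alpha(G)$.
\end{lemma}

\begin{proof}
Otherwise the Rayleigh principle makes $x$ an eigenvector of $A_\alpha(G')$ for $\rho_\alpha(G)$. But \eqref{eq:eig} cannot hold at $u$ in both graphs.
\end{proof}

The next property of the Kelmans operation is known (see~\cite{ALNS,GH}). We include the short proof.

\begin{lemma}\label{lem:Kel}
Let $uv$ be an edge of $B$. Form $B'$ by replacing $vy$ with $uy$ for every $y\in N(v)\setminus N[u]$. Then the circumference of $B'$ is at most that of $B$.
\end{lemma}

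\begin{proof}
Let a cycle $C$ of $B'$ contain $y'uy$, where $uy$ is new. We find a cycle of $B$ that is at least as long. If $v\notin C$, replace $u$ by $v$ when $uy'$ is new, and insert $v$ between $u$ and $y$ otherwise. Suppose that $v\in C$. Its neighbors in $B'$ other than $u$ are common neighbors of $u$ and $v$ in $B$. If $y'=v$ or $uy'$ is new, interchange $u$ and $v$. Otherwise reverse the segment of $C-\{u,v\}$ that contains $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ be extremal and put $\rho=\rho_\alpha(G)$. Adding bridges creates no cycle, so $G$ is connected. Consequently, adding any edge to $G$ creates a $C_\ell$. We have $\rho\ge\rho_\alpha(T)>\ell-2$. Writing $\theta=\theta(\rho)$, we also have $g(\rho)\ge\theta$ by Lemma~\ref{lem:compare}(ii).

Let $x$ be the Perron vector with $\max_vx_v=x_z=1$. Put $U=N(z)$, $d=|U|$ and $W=V(G)\setminus N[z]$. Then $\rho=\alpha d+\beta x(U)$, so $x(U)\le\rho\le d$. Let $H$ be the graph obtained from $G-z$ by deleting the edges inside $W$. No path of order $\ell-1$ in $G-z$ has both ends in $U$.

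For $X\subseteq V(H)$ write $X_U=X\cap U$ and $X_W=X\cap W$, and define
\[
\phi(X)=\sum_{u\in X_U}(d_{X_U}(u)-\kappa)x_u
+\sum_{\substack{u\in X_U,\ w\in X_W\\ u\sim w}}(\alpha x_u+\beta x_w)-\kappa|X_U|-k|X_W|.
\]
This function is additive over the components of $H[X]$. Call $X$ \emph{closed} if it is a union of components of $H$. Summing \eqref{eq:eig} over $U$ gives
\begin{equation}\label{eq:total1}
\phi(V(H))=(\rho+\beta-k)x(U)-(k-\alpha)d-k|W|.
\end{equation}
Substituting $x(U)=(\rho-\alpha d)/\beta$ and $d=n-1-|W|$, we obtain
\begin{equation}\label{eq:total2}
\phi(V(H))=g(\rho)-k\kappa+\frac{\alpha(\rho-k)}\beta|W|\ \ge\ \theta-k\kappa.
\end{equation}
The rest of the proof bounds $\phi$ from above.

A component $D$ of $G-z$ is \emph{small} if $|D|\le\ell-2$, and \emph{large} otherwise. For $p\le\ell-2$ put $\xi_p=\beta/(\rho+\beta-p)$, so that $0<\xi_p<1$.

\begin{claim}\label{cl:blocks}
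If $D$ is large, then $G[D\cup\{z\}]$ is $2$-connected. If $D$ is small, then $D\cup\{z\}$ is a clique, the entries of $x$ on $D$ equal $\xi_{|D|}$, and $\phi(D)<0$ unless $|D|=2k$. If all components are small, then $G\cong T$.
\end{claim}

\begin{proof}
Suppose that $v\ne z$ is a cut vertex. Take a component of $G-v$ not containing $z$, and move its edges to $v$ over to $z$. This creates no $C_\ell$, and it increases $\rho_\alpha$ by Lemma~\ref{lem:switch}. So there is no such $v$, and the first assertion follows.

Let $D$ be small, of order $p$. By edge-maximality $D\cup\{z\}$ is a clique. Then \eqref{eq:eig} gives the entries $\xi_p$, and $\phi(D)=p((p-k)\xi_p-\kappa)$. This is negative for $p\le2k-1$.

Suppose that all components are small and that two have orders $p\le p'<\ell-2$. Move one vertex from the first clique to the second. Give $z$ the entry $1$, and give each clique of order $q$ the entries $\xi_q$. The equations \eqref{eq:eig} still hold with eigenvalue $\rho$ away from $z$. At $z$ the right side increases, since $q\xi_q$ is strictly convex in $q$. Thus $\rho_\alpha$ increases, a contradiction. Hence $G\cong T$.
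\end{proof}

Call $v\in X$ \emph{removable} from $X$ if its degree in $H[X]$ is at most $\kappa$ when $v\in U$, and at most $k$ when $v\in W$. Starting from $V(H)$, first delete all removable vertices of $W$, and then keep deleting removable vertices one at a time while any exist. The \emph{cores} are the vertex sets of the components of the remaining subgraph of $H$. Put
\[
\sigma(X)=\sum_{w\in X_W}\max\{k-d_U(w),0\}.
\]

\begin{claim}\label{cl:peel}
Every closed set $X$ satisfies
\[
\phi(X)\le\sum_{\text{cores }Q\subseteq X}\phi(Q)-\sigma(X).
\]
If a large component $D$ contains no core, then $\phi(D)\le-k\kappa$. In that case equality implies that $\sigma(D)=0$ and that $G[D_U]$ is connected with minimum degree at least $\kappa$.
\end{claim}

\begin{proof}
Since $x\le1$, deleting $w\in W$ from a set $X$ increases $\phi$ by at least $k-d_{X_U}(w)$. Deleting a removable $u\in U$ increases $\phi$ by at least $(\kappa-d_{X_U}(u))x_u\ge0$. This proves the first assertion.

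Let $D$ be large and contain no core. If $|D_U|<k$, then $|D_W|>\kappa$ and
\[
\phi(D)\le-\kappa|D_U|-(k-|D_U|)|D_W|<-k\kappa.
\]
Otherwise, after the initial deletions from $W$, stop the process in $D$ when exactly $k$ vertices of $U$ remain. The remaining set has $\phi\le-k\kappa$ by the definition of $\phi$. If $\phi(D)=-k\kappa$, then $\sigma(D)=0$, these $k$ vertices form a clique, and each deleted vertex of $U$ had exactly $\kappa$ neighbors left in $U$ when it was deleted. The last assertion follows.
\end{proof}

\begin{claim}\label{cl:core}
Let $Q$ be a core with $a=|Q_U|$, $b=|Q_W|$ and $p=a+b$. Then $a\ge k+1$ and $\delta(G[Q\cup\{z\}])\ge k+1$. Moreover, either $p\le\ell-2$, or $\ell$ is odd and $Q_U$ is independent. Finally,
\begin{equation}\label{eq:core}
\phi(Q)\le(a-k)x(Q_U)+ab-\kappa a-kb\le(p-\kappa)(a-k)-k\kappa.
\end{equation}
\end{claim}

\begin{proof}
No vertex is removable from $Q$, so $a\ge k+1$. Then \eqref{eq:core} follows from $x\le1$. Let $J$ consist of $H[Q]$ and the edges from $z$ to $Q_U$. Its minimum degree is at least $k+1$. It is $2$-connected, because $H[Q]$ is connected and each vertex of $Q_W$ has at least two neighbors in $Q_U$.

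Suppose that both alternatives fail. Then $|J|\ge\ell$, and $J$ contains a triangle if $\ell$ is odd. By Lemma~\ref{lem:VZ}, or by Dirac's theorem when $|J|=2k+1$, the graph $J$ has a cycle whose length is at least $\ell$ and has the parity of $\ell$. Delete $z$ if it lies on this cycle; otherwise go once around the cycle from a vertex of $U$. We obtain a walk $y_0\dots y_M$ in $H$ with both ends in $U$, in which any $\ell-1$ consecutive vertices are distinct. With $m=\ell-2$, the number $M-m$ is even and nonnegative.

The vertices $y_i$ and $y_{i+m}$ are never both in $U$, and $W$ is independent in $H$. So if $y_i\in U$ and $i<M-m$, then in turn $y_{i+m}\in W$, $y_{i+m+1}\in U$, $y_{i+1}\in W$ and $y_{i+2}\in U$. By induction $y_{M-m}\in U$, which contradicts $y_M\in U$.
\end{proof}

Call a core \emph{bipartite} if $Q_U$ is independent. In that case $b\ge k$, so $p>\ell-2$ and $\ell$ is odd. Call a core \emph{tight} if $p=2k$ and $b\le1$; this requires $\ell$ to be even. For $p=2k$, the bound \eqref{eq:core} reads $\phi(Q)\le2k-(k+1)b$, and for $p<2k$ it is nonpositive. Hence
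\begin{equation}\label{eq:nonpos}
\phi(Q)\le0\quad\text{for every core that is neither bipartite nor tight.}
\end{equation}

\begin{claim}\label{cl:bip}
If there is a bipartite core, then $\alpha<1/2$ and $G\cong K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.
\end{claim}

\begin{proof}
Here $\ell$ is odd. Let $R$ be the union of the bipartite cores. Put $a=|R_U|\ge k+1$, $b=|R_W|\ge k$, $c=b+1$ and $y=x(R_U)$. Let $M$ be the sum of $\alpha x_u+\beta x_w$ over the edges $uw$ from $R_U$ to $R_W$. By Claim~\ref{cl:peel} and \eqref{eq:nonpos},
\[
\phi(V(H))\le\phi(R)=M-\kappa y-\kappa a-kb.
\]
From $x\le1$, and from \eqref{eq:eig} summed over $R_U$, we have
\begin{equation}\label{eq:M}
M\le b(\alpha y+\beta a),\qquad M\le(\rho-\alpha)y-\beta a.
\end{equation}
It suffices to show that $R=V(H)$ and that the first bound is an equality. For then $G$ contains a spanning $K_{a,c}$ with $a,c\ge k+1$. Any further edge would create a $C_\ell$, so Lemma~\ref{lem:compare}(iii) applies.

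\emph{Case 1: $\alpha b<\kappa$.} Of the two bounds on $M-\kappa y$ given by \eqref{eq:M}, the first decreases strictly in $y$ and the second increases strictly. They agree at $y=a\zeta$, where $\zeta=\beta c/(\rho-\alpha c)$. Hence
\[
\phi(R)\le a\mu-kb,\qquad\text{where }\mu=(\rho+\beta-k)\zeta-(k-\alpha).
\]
As $\phi(R)\ge-k\kappa$ and $b\ge k$, we have $\mu>0$. The middle expression in \eqref{eq:total2} does not increase when $|W|$ is replaced by $b$. Writing the result in the form \eqref{eq:total1} and using $a\le n-c$, we get
\[
(\rho+\beta-k)\frac{\rho-\alpha(n-c)}\beta-(k-\alpha)(n-c)-kb\le(n-c)\mu-kb.
\]
This says that $(\rho-\alpha c)(\rho-\alpha(n-c))\le\beta^2c(n-c)$, so $\rho\le\rho_\alpha(K_{c,n-c})$. By extremality, equality holds throughout. Thus $a=n-c$, $y=a\zeta$ and $M=b(\alpha y+\beta a)$, as required.

\emph{Case 2: $\alpha b\ge\kappa$ and $\beta b\ge\kappa$.} Now
\begin{equation}\label{eq:case2}
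\phi(R)\le(\alpha b-\kappa)y+(\beta b-\kappa)a-kb,
\end{equation}
and we may increase $y$ to $x(U)$ and $a$ to $d$. Put $L=\alpha x(U)+\beta d$. By \eqref{eq:total1} we obtain $\rho x(U)\le cL+k(|W|-b)$. Lemma~\ref{lem:compare}(ii) gives
\[
L\ge x(U)>\kappa+\alpha|W|/\beta\ge2\kappa\ge k.
\]
So $\rho x(U)\le(n-d)L$. Since $\beta x(U)=\rho-\alpha d$, this gives $\rho\le\rho_\alpha(K_{d,n-d})$. Again equality holds throughout, and $\alpha<1/2$ by Lemma~\ref{lem:compare}(iii). Then $\beta b>\kappa$, so $a=d$, $b=|W|$ and $M=b(\alpha y+\beta a)$.

\emph{Case 3: $\alpha b\ge\kappa>\beta b$.} Inequality \eqref{eq:case2} still holds. With $y\le a$ and $y\le\rho$ it gives $\phi(R)\le(b-2\kappa)y-kb\le(b-k)\rho-kb$. Since $\alpha>\beta$, \eqref{eq:total2} gives $\phi(R)\ge(\rho-k)b-k\kappa$. These are incompatible, because $\rho>\kappa$.
\end{proof}

From now on we assume that there is no bipartite core and that some component of $G-z$ is large. We must show that $G\cong S^*$. Call a large component $D$ \emph{long} if $G[D\cup\{z\}]$ has a cycle longer than $\ell$.

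\begin{claim}\label{cl:shape}
Let $D$ be large but not long. Then $D\subseteq U$ and $G[D]\cong K_r\vee(K_q\cup\overline K_t)$, where $1\le r\le\kappa$, $q=\ell-2-2r$ and $t\ge2$.
\end{claim}

\begin{proof}
The block $B=G[D\cup\{z\}]$ has circumference less than $\ell$. By Lemmas~\ref{lem:switch} and~\ref{lem:Kel}, we have $N[v]\subseteq N[u]$ whenever $uv\in E(B)$ and $x_u\ge x_v$. Taking $u=z$ shows that $D\subseteq U$.

Order $D$ by nonincreasing entries of $x$. Call a vertex \emph{terminal} if it has no later neighbor. By the nesting, the neighborhood of a terminal vertex is a clique. Also, if $v$ is not terminal, then its last neighbor is terminal and is adjacent to all earlier neighbors of $v$.

Let $u$ have the largest number of earlier neighbors, say $p-1$. Then $u$ is terminal, and $L=N[u]\cap D$ is a clique of order $p\le\ell-2$. Its only terminal vertex is $u$, and it contains all earlier neighbors of its vertices. Among the vertices of $D\setminus L$, let $w$ have the largest number of earlier neighbors, say $r$. Then $w$ is terminal too, and $1\le r\le p-1$.

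Since $G+uw$ contains a $C_\ell$, a longest $u$--$w$ path in $B$ has at least $\ell$ vertices. It contains $N(u)$ and $N(w)$, because these sets are cliques. Lemma~\ref{lem:Kop} gives $p+(r+1)\le\ell-1$. In particular, $r\le\kappa$.

Let $Y$ consist of the first $r$ vertices of $D$, and $J$ of the last $p-r$ vertices of $L$. These sets are disjoint. Apart from the edges inside $J$, each vertex of $D$ has at most $r$ edges to earlier vertices. Form $G'$ by replacing $E(G[D])$ with all pairs in $D$ that meet $Y$ or lie inside $J$. Comparing the edges to earlier vertices, one vertex at a time, shows that $x^TA_\alpha x$ does not decrease. A path in $G'[D]$ has at most $|J|+2r\le\ell-2$ vertices, so $G'$ is $C_\ell$-free. By Lemma~\ref{lem:switch}, each vertex of $Y$ is already adjacent in $G$ to the rest of $D$. Hence $G=G'$. Edge-maximality gives $|J|=\ell-2-2r$, and then $t\ge r+1$.
\end{proof}

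For such a component put $m=|D|$. Let $\eta$, $y$ and $y_0$ be the entries of $x$ on $K_r$, $K_q$ and $\overline K_t$. Subtracting \eqref{eq:eig} at a vertex of $K_r$ from \eqref{eq:eig} at $z$ gives
\begin{equation}\label{eq:eta}
(\rho+\beta-\alpha m)(1-\eta)=\sum_{u\in U\setminus D}(\alpha+\beta x_u).
\end{equation}

\begin{claim}\label{cl:short}
Let $D$ be as in Claim~\ref{cl:shape}. If $r=\kappa$, then $\phi(D)\le\theta-k\kappa-\kappa(m-k)(1-\eta)$. If $r<\kappa$, then $\phi(D)<\theta-k\kappa$. Consequently $\phi(D)<\theta-k\kappa$ unless $G\cong S^*$.
\end{claim}

\begin{proof}
Put $j=k-r$, so that $q=2j$ for even $\ell$ and $q=2j-1$ for odd $\ell$. By the definition of $\phi$,
\[
E:=\phi(D)+k\kappa=-r(m-k)(1-\eta)+q(q-j)y-(j-1)(t+q-j+ty_0).
\]
Let $j=1$. Then $q(q-j)y$ is zero for odd $\ell$, and for even $\ell$ it equals $2\beta(1+\kappa\eta)/(\rho-\alpha k-1)\le\theta$. This proves the first bound. If also $\eta=1$, then $D=V(H)$ by \eqref{eq:eta}, and so $G\cong S^*$.

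Let $j\ge2$ and put $p=r+q$, so that $\rho-p>r$. The equations \eqref{eq:eig} on $K_q$ and $K_r$ give
\[
(\rho-p)y=\beta(1-y)+\beta r(\eta-y),\qquad
(\rho-\alpha p+\beta)(\eta-y)=t(\alpha\eta+\beta y_0).
\]
The first yields $y<(r+1)/(2r+1)\le2/3$. Suppose that $t>k$, so $t\ge j+2$. For even $\ell$ we get $E<4j^2/3-(j-1)(2j+2)<0$. For odd $\ell$ we get $E<(j-1)\bigl((2j-1)-(2j+1)\bigr)<0$.

Suppose that $t\le k$. Since $\rho-\alpha p+\beta\ge\beta(\rho+1)\ge2k\beta$, the second equation gives $\beta(\eta-y)\le\alpha/2+ty_0/(2k)$. If $y>1/2$, the first gives $y\le\beta/2+\beta(\eta-y)$. So in every case
\[
y\le\frac12+\frac{ty_0}{2k}.
\]
For odd $\ell$ it follows that $E<(j-1)(1-t)<0$. For even $\ell$, using $t,j\ge2$,
\[
E<j^2+jty_0-(j-1)(t+j+ty_0)=j-t(j-1-y_0)\le2y_0.
\]
Finally, $2y_0\le2\beta(r+1)/(\rho-\alpha(r+1))\le\theta$.
\end{proof}

We turn to long components. For a core $Q$, let $\widehat Q$ be the component of $H$ that contains it. By an ear of $Q$ we mean an ear of $Z=Q\cup\{z\}$ in $G$. If $Q$ lies in a large component, Lemma~\ref{lem:ear} applies to $Z$ by Claims~\ref{cl:blocks} and~\ref{cl:core}.

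\begin{claim}\label{cl:full}
Let $Q$ be a core of order $\ell-2$ in a large component. Then $\widehat Q\setminus Q$ consists of vertices of $W$ with exactly one neighbor in $U$. There is an ear $vt_1\dots t_iv'$ with $v\in Q$ such that:
\begin{enumerate}
\item[(i)] $i\ge\ell-2$, or $Z$ is exceptional and $i=\ell-4$;
\item[(ii)] $t_1,\dots,t_{i-2}\in W$, $N(t_1)\cap U\subseteq\{v\}$, and $t_2,\dots,t_{i-2}$ have no neighbor in $U$;
\item[(iii)] if $\ell$ is even and $Q\subseteq U$, then $t_2,\dots,t_{2k-1}$ lie in $W$ and have no neighbor in $U$.
\end{enumerate}
\end{claim}

\begin{proof}
Here $s=1$, so there is no ear of size $1$ or $2$. Hence a vertex outside $Z$ with a neighbor in $Q$ has no second neighbor in $Z$, and no neighbor in $U\setminus Z$. This describes $\widehat Q$.

An ear exists by $2$-connectivity. Take a shortest one, labelled so that $v\ne z$. Lemma~\ref{lem:ear}(i) gives (i). By minimality, $t_2,\dots,t_{i-1}$ have no neighbor in $Z$, so $t_1,\dots,t_{i-1}\in W$. If $t_h$ with $h\le i-2$ had a neighbor $u\in U\setminus Z$, then $vt_1\dots t_huz$ would be a shorter ear. This proves (ii).

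In (iii) the set $Z$ is not exceptional, so $i\ge2k$. If $v'=z$, then $vv'$ is an edge, so $i\ge2k+1$. If $v'\ne z$, apply (ii) from both ends.
\end{proof}

For even $\ell$ put $\gamma=\rho+\beta-2k$ and $\omega=\xi_{2k}=\beta/\gamma$.

\begin{claim}\label{cl:tight}
Let $Q$ be a tight core. Then $\phi(\widehat Q)\le0$, unless
\begin{equation}\label{eq:small}
\ell=6,\qquad n\le11,\qquad 3/2\le\gamma<2.
\end{equation}
If \eqref{eq:small} holds, then $\phi(\widehat Q)\le2$. If moreover $|Q_W|=1$ or $\widehat Q=Q$, then $\phi(\widehat Q)\le4\omega/3$.
\end{claim}

\begin{proof}
Since $|Q_W|\le1$, the set $Z$ is not exceptional. So either $Q$ has an ear of size at least $2k$, or $Q$ is a small component and is disjoint from a large one. In both cases $n\ge4k+1$, and $\rho\ge\rho_\alpha(K_1\vee2K_{2k})$. The equation at the center of this graph shows that $\gamma$ is at least the positive root of
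\[
t^2+\bigl((4k-1)\beta-2k\bigr)t-4k\beta^2.
\]
At $t=3/2$, the maximum of this expression over $\beta$ is $\frac98-\frac{3k}4+\frac9{64k}<0$. Hence $\gamma\ge3/2$. Also $\rho\ge\rho_0(K_1\vee2K_{2k})\ge2k+2/3$, so $\omega\le3/5$. If $k=2$ and $n\ge12$, then
\[
g(5+\alpha)\le(3+\alpha)(6-11\alpha)/\beta-18\le0,
\]
so $\rho\ge5+\alpha$ and $\gamma\ge2$. Thus $\kappa\gamma\ge k$ unless \eqref{eq:small} holds.

Put $a=|Q_U|$, $b=2k-a$, $y=x(Q_U)$ and $\pi=|\widehat Q\setminus Q|$. Use the description of $\widehat Q$ in Claim~\ref{cl:full}; if $Q$ is a small component, then $\pi=0$. Summing \eqref{eq:eig} over $Q_U$, and applying \eqref{eq:core}, we get
\[
(\gamma+\beta b)y\le\beta a(1+b)+\pi,\qquad
\phi(\widehat Q)\le(a-k)y+ab-\kappa a-kb-\kappa\pi.
\]
If $b=0$, then $\phi(\widehat Q)\le ky-\kappa(2k+\pi)\le(k-\kappa\gamma)y$. This is nonpositive if $\kappa\gamma\ge k$, and at most $2$ under \eqref{eq:small}. If $k=2$ and $\pi=0$, then $\phi(\widehat Q)\le8\omega-4\le4\omega/3$.

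If $b=1$, then
\[
\phi(\widehat Q)\le\kappa(y-\pi-2\kappa)\le2\kappa\Bigl(\frac{(2k-1)\omega}{1+\omega}-\kappa\Bigr).
\]
If $\kappa\gamma\ge k$, then $\omega\le\kappa/k$ and this is nonpositive. For $k=2$ it equals $(4\omega-2)/(1+\omega)\le4\omega/3$.
\end{proof}

\begin{claim}\label{cl:long}
Every long component $D$ contains a closed set $X$ with $\phi(X)\le-k\kappa$, with the following properties. If $D$ contains a tight core, so does $X$. If $D$ contains no core, then $X=D$. If $D$ contains a core and $\ell$ is odd, the inequality is strict.
\end{claim}

\begin{proof}
If $D$ contains no core, use Claim~\ref{cl:peel}. Otherwise there are two cases.

\emph{Case 1: every core in $D$ has order less than $\ell-2$.} Take one, say $Q$, of order $k+j$. Then $s=\ell-1-k-j\ge2$, and $Z$ is not exceptional. No ear has size in $[s,\ell-k]$. For $k\ge3$ this is Lemma~\ref{lem:ear}(i), and for $k=2$ it holds because $G[Z]=K_4$. By Lemma~\ref{lem:ear}(ii), there is an ear $vt_1\dots t_iv'$ with $v\ne z$ and $i>\ell-k=s+j+1$.

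Let $s\le h\le s+j$. The vertex $t_h$ has no neighbor in $Z\setminus\{v\}$, since no ear has size $h$. In particular $t_h\in W$. It has no neighbor $u\in U$ outside $Z\cup\{t_1,\dots,t_{h-1}\}$, since $vt_1\dots t_huz$ would be an ear of size $h+1$. So its neighbors in $U$ are among $v,t_1,\dots,t_{s-1}$. They do not include both $v$ and $t_1$, since $zt_1\dots t_hv$ would then be an ear of size $h$. Hence $d_U(t_h)\le s-1$, and
\[
\sigma(D)\ge(j+1)(k-s+1)=(j+1)(j+2k+2-\ell).
\]
By \eqref{eq:core}, $\phi(Q)\le j(j+1)-k\kappa$. By Claim~\ref{cl:peel} and \eqref{eq:nonpos}, we may take $X=D$.

\emph{Case 2: some core $Q\subseteq D$ has order $\ell-2$.} Choose it tight if possible, and take the ear from Claim~\ref{cl:full}. If $\ell$ is even and $Q\subseteq U$, let $X=\widehat Q\cup\{t_2,\dots,t_{2k-1}\}$. By Claim~\ref{cl:tight}, $\phi(X)\le2-2k\kappa\le-k\kappa$.

Otherwise let $X=\widehat Q\cup\{t_1,\dots,t_{i-2}\}$. This set is closed and its only core is $Q$, so
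\[
\phi(X)\le\phi(Q)-\kappa-k(i-3).
\]
If $\ell$ is odd, then $\phi(Q)\le0$ and $i\ge k+2$; for $k=2$ the latter holds because $G[Z]=K_4$. Thus $\phi(X)<-k\kappa$. If $\ell$ is even and $Z$ is not exceptional, then $\phi(Q)\le\kappa$ and $i\ge2k\ge k+2$. If $Z$ is exceptional, then $|Q_W|\ge2$, so $\phi(Q)\le-2$, and $i\ge2k-2\ge k+1$. Both cases give $\phi(X)\le-k\kappa$.
\end{proof}

We now finish the proof. Suppose that $G\not\cong S^*$, and fix a large component $D$. If $D$ is long, take $X$ from Claim~\ref{cl:long}; otherwise let $X=D$. By Claim~\ref{cl:peel} and \eqref{eq:nonpos}, a component of $H$ without a tight core has $\phi\le0$.

\smallskip
\emph{Case A: every component of $H$ outside $X$ has $\phi\le0$.} By \eqref{eq:total2},
\[
\theta-k\kappa\le\phi(V(H))\le\phi(X).
\]
Claim~\ref{cl:short} shows that $D$ is long. Claim~\ref{cl:long} then shows that $\theta=0$, so $\ell$ is odd, that $D$ contains no core, and that $\phi(V(H))=\phi(D)=-k\kappa$. For odd $\ell$, Claims~\ref{cl:blocks}, \ref{cl:short} and~\ref{cl:long} give $\phi<0$ on every component of $G-z$. Therefore $D=V(H)$.

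As $D$ is long, it contains a path of order $\ell-1$, so there is a vertex $w\in W$. By Claim~\ref{cl:peel}, $d_U(w)\ge k$, and $G[U]$ is connected with minimum degree at least $\kappa$. It has $d\ge\rho>2k-1$ vertices and no path of order $2k$. Lemma~\ref{lem:AS} leaves two possibilities.

If $G[U]\subseteq S_{d,\kappa}$, then $G[U]$ contains a spanning $K_{\kappa,d-\kappa}$. The vertex $w$ has a neighbor $u$ on the larger side and another neighbor $u'\in U$. The path $uwu'$ extends from $u'$, alternating between the sides, to a path of order $2k$.

Otherwise $G[U]=K_1\vee tK_\kappa$ with $t\ge2$; call the center $c$. If $w$ has neighbors in two of the cliques, go through the first clique, $w$, the second clique and $c$. If not, then $w$ is adjacent to $c$ and to all of one clique. In that case go through this clique, $w$, $c$ and another clique.

Each of these paths has order $2k=\ell-1$ and both ends in $U$, a contradiction.

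\smallskip
\emph{Case B: some tight core $Q$ outside $X$ has $\phi(\widehat Q)>0$.} Then \eqref{eq:small} holds, so $|V(H)|\le10$. Every large component has at least $5$ vertices. One that contains a tight core has at least $8$ by Claim~\ref{cl:full}, and must therefore be $D$. There are at most two tight cores. If there are two, then one lies in $D$, and hence one lies in $X$. So $Q$ is the only tight core outside $X$.

Suppose that $Q\subseteq U$ and $\widehat Q\ne Q$. Then $Q\subseteq D$, so $X$ contains a second tight core. The vertices $t_1,t_2,t_3$ given by Claim~\ref{cl:full} for $Q$ lie in no core. This makes $|V(H)|\ge11$, which is impossible. Hence Claim~\ref{cl:tight} and \eqref{eq:total2} give
\begin{equation}\label{eq:last}
\phi(X)\ge\theta-2-4\omega/3.
\end{equation}
If $D$ is long, then $\phi(X)\le-2$. But $\theta=4\beta/(\gamma+1+\beta)>\beta\ge3\omega/2$, contradicting \eqref{eq:last}. If $D$ is not long, then $Q$ is a small component with entries $\omega$. Since $\rho+\beta<6$, equation \eqref{eq:eta} gives $1-\eta>4\omega/6$. By Claim~\ref{cl:short}, $\phi(D)<\theta-2-2\omega$, again contradicting \eqref{eq:last}.

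Thus $G\cong S^*$, and Theorem~\ref{thm:main} is proved.\qed

\section{Applications}

We first compare the two candidates for even cycles, and then apply Theorem~\ref{thm:main} to several lengths at once.

\subsection{The even-cycle threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\ell=2k+2$. In this proof $\rho=\rho_\alpha(T)=2k+\tau$, where $\tau>0$. Write $g=g(\rho)$ and $\theta=\theta(\rho)>0$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:compare}(ii), the unique extremal graph is $T$ if $g>\theta$, and $S^+_{n,k}$ if $g<\theta$. Put
\[
r=n-1-2k,\qquad\delta=r-\beta(k+1),\qquad
\xi_p=\frac\beta{\rho+\beta-p},\qquad\omega=\xi_{2k}=\frac\beta{\beta+\tau}.
\]
The two ranges in the theorem are $\delta\le0$ and $\delta\ge1$. The definition of $g$ and Lemma~\ref{lem:compare}(i) give
\begin{align}
g&=\tau(k+r)+(k+\tau)(\tau-\delta)/\beta,\label{eq:g1}\\
g&=k\kappa+\sum_p p\bigl((p-k)\xi_p-\kappa\bigr),\label{eq:g2}
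\end{align}
where $p$ runs over the orders of the cliques left by deleting the center of $T$. In Steps 1--3 we assume $k\ge4$.

\emph{Step 1: $\delta\le0$.} Suppose that $g\le\theta$. We have $\theta<2\beta k/(k+\beta k-1)\le8/7$. So \eqref{eq:g1} gives $-\delta\le2\beta/7$, that is, $r\ge\beta(k+5/7)$. It also gives
\[
g\ge\tau(k+r+k/\beta)\ge3k\tau,
\]
so $\tau\le2/21$. It follows that $\rho+\beta-r\le(1+\alpha)(k+5/7)$. Since $r\le k+1$, the cliques have orders $2k$ and $r$. The equation at the center of $T$ reads $\tau(1+2k\omega)=r(\alpha+\beta\xi_r)$. Therefore
\[
(2k+1)\tau\ge\beta\Bigl(k\alpha+\frac{\beta^2}{1+\alpha}\Bigr)\ge\beta(k\alpha+1-3\alpha)\ge\beta(2-\beta).
\]
Using $(2-\beta)(1+\beta)\ge2$ and $3\kappa\ge2k+1$, we reach the contradiction
\[
g\ge\frac{3k\beta(2-\beta)}{2k+1}\ge\frac{2\beta k}{(1+\beta)\kappa}>\theta.
\]

\emph{Step 2: $\delta\ge1$ and $r<2k$.} Suppose that $g>0$. Then \eqref{eq:g1} and \eqref{eq:g2} yield
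\begin{equation}\label{eq:two}
\delta<\tau(1+\beta+\beta r/k),\qquad
2k^2\omega>k\kappa+r\bigl(\kappa-(r-k)\xi_r\bigr).
\end{equation}
If $r\ge k+3$, then $\delta\ge2$, so $\tau>1/2$, $\omega<2/3$ and $\xi_r<2/5$. The second inequality now gives $4k^2/3>\kappa(8k+9)/5$, which is false.

If $r\le k+2$, then
\[
\tau>\frac2{2+5\beta}\ge\frac{\beta(3-2\beta)}{2+2\beta},
\]
where we used $\beta(3-2\beta)\le9/8$. Hence $\omega\le2(1+\beta)/5$. Also $(r-k)\xi_r\le2/3$. So \eqref{eq:two} gives
\[
\tfrac45k^2(1+\beta)>k\kappa+\bigl(\beta(k+1)+1\bigr)\bigl(k-\tfrac53\bigr).
\]
This inequality is linear in $\beta$, and for $k\ge4$ it fails at both $\beta=0$ and $\beta=1$. Thus $g\le0<\theta$.

\emph{Step 3: $r\ge2k$.} Now $\rho\ge\rho_0(K_1\vee2K_{2k})$, so $\tau(\tau+2k+1)\ge2k$. Hence $\tau\ge4/5$ and $\omega\le5/9$. All summands in \eqref{eq:g2} are negative, and two of them have $p=2k$. So $g\le k\kappa+4k(5k/9-\kappa)<0$.

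These steps prove the first assertion. The case $\alpha=0$, $n=3k+2$ then shows that $N_\varepsilon(k)=3k+3$ for $k\ge4$.

\emph{Step 4: $k=3$, $n\ge14$, and $k=2$, $n\ge11$.} Suppose that $g\ge\theta$. Then $\rho$ is at least both $\rho_0(T)$ and $\rho_0(S_{n,k})$.

If $k=3$, then $\rho\ge1+\sqrt{34}$, so $\omega<11/20$. There are at least three summands in \eqref{eq:g2}, each at most $-2$. Hence $g\le0$, a contradiction.

If $k=2$, each $K_4$ contributes $8\omega-4$ to \eqref{eq:g2}, and $\theta=4/(2+1/\beta+\tau/\beta)$.
\begin{itemize}
\item For $n=11$ we have $\tau>4/5$, so $g=16\omega-8<8/9$. But $g>0$ forces $\tau/\beta<1$ and $1/\beta<5/4$, so $\theta>16/17$.
\item For $n=12$ we have $\tau\ge1$, so $\omega\le1/2$, $\xi_3\le1/3$ and $g\le0$.
\item For $n\ge13$ we have $\rho\ge(3+\sqrt{57})/2$, so $\tau>5/4$ and $g\le24\omega-10<2/3$. But $g>0$ forces $1/\beta<\tau/\beta<7/5$, so $\theta>5/6$.
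\end{itemize}
Each case is a contradiction.

Finally, let $\alpha=0$ and $(k,n)=(2,10)$ or $(3,13)$. Then $\rho_0(T)>t:=2k+0.7$. In the first case $g(t)=1.39>4/3.7=\theta(t)$, and in the second $g(t)=1.49>6/5.7=\theta(t)$. So $\rho_0(S^+_{n,k})<t$ in both cases. Hence $N_\varepsilon(2)=11$ and $N_\varepsilon(3)=14$.
\end{proof}

\subsection{Consecutive cycle lengths}

The corollary on consecutive even cycles in~\cite{KLSWZ} starts at the unspecified length $2k_\varepsilon+2$. Theorem~\ref{thm:main} allows us to start at $6$, and to include odd lengths.

\begin{corollary}
Let $k\ge4$, $0\le\alpha<1$ and $n\ge(3-\alpha)(k+1)$. If $G$ has order $n$ and $\rho_\alpha(G)>\rho_\alpha(S^+_{n,k})$, then $G$ contains $C_\ell$ for every even $\ell$ with $6\le\ell\le2k+2$. If in addition $\alpha\ge1/2$ or $\rho_\alpha(G)>\rho_\alpha(K_{\lfloor n/2\rfloor,\lceil n/2\rceil})$, then $G$ contains $C_\ell$ for every $5\le\ell\le2k+2$.
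\end{corollary}

\begin{proof}
Fix $\ell$. Apart from the complete bipartite graph, the graphs listed for $\ell$ in Theorem~\ref{thm:main} have circumference less than $\ell$. They are therefore $C_{2k+2}$-free, and by Theorem~\ref{thm:threshold} their $\rho_\alpha$ is at most $\rho_\alpha(S^+_{n,k})$. So $\rho_\alpha(G)$ exceeds the maximum over all $C_\ell$-free graphs of order $n$.
\end{proof}

\end{document}
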